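# One point at infinity suffices: the indiscrete Bieberbach theorem without amenability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caprace and Monod classified the proper CAT(0) spaces that have no global fixed point at infinity and admit a cocompact amenable group of isometries. We remove the amenability hypothesis. In the irreducible case, their conclusions hold as soon as a single point at infinity has a cocompact stabiliser. In general, the points with cocompact stabiliser form a join factor of the boundary, and this factor is a spherical building. For geodesically complete spaces, cocompactness along one horosphere is enough.

## 1. Introduction

Let $X$ be a proper CAT(0) space. A group of isometries is *cocompact* if it acts cocompactly on $X$. It acts *minimally* if it preserves no non-empty closed convex proper subset. We call a space *classical* if it is a product of Euclidean spaces, symmetric spaces of non-compact type, Bruhat–Tits buildings and biregular trees. Spherical buildings and the Moufang condition are understood as in [CM15].

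### Previous results

Building on work of Leeb and Lytchak, Caprace and Monod showed that a geodesically complete $X$ is a product of symmetric spaces, Euclidean buildings and trees if *every* point of $\partial X$ has a cocompact stabiliser [CM09, Theorem 1.3]. They then proved the following.

**Theorem CM** ([CM15, Theorems A and B]). *Suppose that $\mathrm{Isom}(X)$ fixes no point of $\partial X$ and has a closed cocompact amenable subgroup. Then $\partial X$ is a spherical building whose irreducible factors of dimension $\ge1$ are Moufang, and every point of $\partial X$ has a cocompact stabiliser. If $X$ is geodesically complete, it is classical.*

To my knowledge this is the strongest known result of its kind. Later work supplies cocompact amenable subgroups from other hypotheses, for instance for Gelfand pairs [Mo20]. Rank rigidity theorems such as [St22] assume instead a discrete cocompact group and an abundance of flats.

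### New results

By Adams–Ballmann [AB98], an amenable group fixes a point at infinity or preserves a flat. We show that this single fixed point is all that is needed.

**Theorem 1.** *Let $X$ be a proper CAT(0) space whose Tits boundary is non-empty and is not a spherical join. Let $G\le \mathrm{Isom}(X)$ be closed, cocompact and without fixed point in $\partial X$. The following are equivalent.*

* *(a) The stabiliser $G_\xi$ is cocompact for **one** $\xi\in\partial X$.*
* *(b) $G$ has a closed cocompact amenable subgroup.*
* *(c) The stabiliser $G_\xi$ is cocompact for **every** $\xi\in\partial X$.*
* *(d) Some non-empty closed invariant subset of $\partial X$ is a countable union of $G$-orbits.*
* *(e) Some closed cocompact subgroup of $G$ has a non-compact closed amenable normal subgroup.*

*If they hold, then $\partial X$ is a spherical building, which is Moufang if its dimension is $\geq 1$. If in addition $X$ is geodesically complete, it is classical.*

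The main implication is (a)⇒(b). Without irreducibility we obtain a structure theorem that assumes nothing about subgroups.

**Theorem 2.** *Suppose that $\mathrm{Isom}(X)$ acts cocompactly, minimally and without fixed point at infinity. Then there is an $\mathrm{Isom}(X)$-invariant splitting $X=M\times W$, where either factor may be a point, such that:*

1. *A point of $\partial X$ has a cocompact stabiliser if and only if it lies in $\partial M$.*
2. *$\partial M$ is a spherical building whose irreducible factors of dimension $\ge1$ are Moufang. If $X$ is geodesically complete, then $M$ is classical.*
3. *$W$ is a point if and only if $\mathrm{Isom}(X)$ has a closed cocompact amenable subgroup.*

Minimality is automatic for geodesically complete cocompact spaces, and can always be arranged without changing the boundary. Theorem CM is the case where $W$ is a point.

For geodesically complete spaces, (a) can be weakened further.

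**Theorem 3.** *Let $X$ and $G$ be as in Theorem 1, with $X$ geodesically complete. Suppose that one horosphere, centred at $\xi$ say, is contained in a bounded neighbourhood of a $G_\xi$-orbit. Then (a)–(e) hold and $X$ is classical.*

This applies, for example, if a non-uniform lattice in $G$ has a cusp with compact horospherical cross-section.

Global fixed points must be excluded in these theorems, as the non-symmetric homogeneous manifolds of negative curvature show. The next result needs no such hypothesis.

**Theorem 4.** *Let $G$ be a closed cocompact group of isometries of any proper CAT(0) space $X$. If all $G$-orbits in $\partial X$ are locally closed, then $G$ has a closed cocompact amenable subgroup.*

**Corollary 5.** *Let $X$ be a thick irreducible locally finite Euclidean building of dimension $\ge2$ with $\mathrm{Aut}(X)$ cocompact. If the vertices of $\partial X$ of one type lie in a single $\mathrm{Aut}(X)$-orbit, then $X$ is a Bruhat–Tits building. The same holds if they lie in countably many orbits and $\mathrm{Aut}(X)$ fixes no point at infinity.*

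This improves [CM15, Corollary E], which requires transitivity on the chambers of $\partial X$. In type $\tilde A_2$, Radu [Ra17] has criteria of a different kind, which assume transitivity inside $X$.

**Method.** We construct a cocompact amenable subgroup and then apply Theorem CM. The construction descends through geometric Levi subgroups. It preserves the following property: every boundary point is at angle $<\pi/2$ from a point with cocompact stabiliser. The key new step is Proposition 5.3, which shows that cocompactness of stabilisers passes to Levi subgroups.

## 2. Conventions and quoted results

We use [BH] for standard facts. A *pair* $(X,G)$ consists of a proper CAT(0) space and a closed cocompact subgroup $G\le\mathrm{Isom}(X)$. Put
$$C(G)=\{\xi\in\partial X: G_\xi\text{ is cocompact}\}.$$
For a pair, $\partial X$ is finite-dimensional and the flats of $X$ have bounded dimension [Kl99, Theorem C].

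By cocompactness there is a minimal non-empty closed convex $G$-invariant subset $X'$. It is cobounded, so $\partial X'=\partial X$. The map $G\to\mathrm{Isom}(X')$ has compact kernel and closed image. Passing to this *minimal pair* affects neither $C(G)$ nor conditions (a)–(e).

The boundary carries the cone topology. The Tits angle $\angle$ is lower semicontinuous and defines a finer topology. Fix $x\in X$, and let $b_\eta$ be the Busemann function of $\eta$ with $b_\eta(x)=0$. It is convex and $1$-Lipschitz, and it depends continuously on $\eta$. For every ray $\rho$,
$$\lim_{s\to\infty} b_\eta(\rho(s))/s=-\cos\angle(\eta,\rho(\infty)); \tag{1}$$
this follows from [CM15, Lemmas 2.1 and 4.2].

Points $\xi,\xi'$ are *opposite* if they are the ends of a geodesic line. The union of all such lines is a closed convex set $P(\xi,\xi')=\mathbb R\times S$, where we orient $\mathbb R$ towards $\xi$. By [CM15, Lemma 2.8],
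$$\partial P(\xi,\xi')=\{z\in\partial X:\ \angle(\xi,z)+\angle(z,\xi')=\pi\}. \tag{2}$$

An isometry fixing $\xi$ and $\xi'$ acts on $\mathbb R\times S$ as $(\tau,h)$, with $\tau\in\mathbb R$ a translation and $h\in\mathrm{Isom}(S)$. Translations act trivially at infinity. Hence, if $g_n$ acts as $(\tau_n,h_n)$, then
$$h_n\to1\quad\Longrightarrow\quad g_n^{\pm1}z\to z\ \text{ for all } z\in\partial P(\xi,\xi'). \tag{3}$$

Besides Theorem CM, we use the following results. In (F1)–(F6), $(X,G)$ is a pair.

**(F1) Closed orbits** [CM15, Lemma 5.1]. We have $\xi\in C(G)$ if and only if $G\xi$ is closed. In that case $G/G_\xi\to G\xi$ is a homeomorphism.

**(F2) Levi decomposition** ([CM13]; see [CM15, 5.2, 5.4, 5.5, 6.6, 6.7]). Let $\xi\in C(G)$. Then $\xi$ has an opposite point. For any opposite $\xi'$, the group $L=G_\xi\cap G_{\xi'}$ acts cocompactly on $P(\xi,\xi')$, and $G_\xi=LU$. Here
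$$U=\{g\in G:\ d(g\rho(s),\rho(s))\to0\text{ for every ray $\rho$ to }\xi\}$$
is a closed amenable normal subgroup of $G_\xi$. If $\partial P(\xi,\xi')$ is a round sphere, then $G_\xi$ is amenable.

**(F3) Structure** [CM09, 1.5, 1.9, 1.10, 1.11]. Suppose that $G$ acts minimally.

* No proper closed convex subset of $X$ has boundary $\partial X$. In particular every cocompact group acts minimally, and $X$ has no non-trivial bounded factor.
* We have $X=\mathbb R^n\times X_1\times\dots\times X_m$, with each $X_i\neq\mathbb R$ irreducible and $\mathrm{Isom}(X_i)$ acting minimally. Isometries preserve this splitting up to permuting the $X_i$.
* Let $X\ne\mathbb R$ be irreducible and let $G$ fix no point at infinity. Then $G$ has no non-trivial closed amenable normal subgroup. Moreover, $G$ is either totally disconnected or an almost connected simple Lie group.
* A join decomposition of $\partial X$ comes from a product decomposition of $X$ [CM15, Proposition 2.13].

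**(F4) Ricks' theorem** [Ri20, first main theorem]. Suppose that $G$ acts minimally and without fixed point at infinity. If a non-empty invariant subset of $\partial X$ lies in a closed Tits ball of radius $\pi/2$, then $X$ is a non-trivial product.

**(F5)** [CM15, Proposition 7.12]. If $G$ is totally disconnected, fixes no point at infinity and has a closed cocompact amenable subgroup, then $C(G)=\partial X$.

**(F6) Smoothness** [CM09, 1.2, 1.5]. If $X$ is geodesically complete, then $G$ acts minimally. If moreover $G$ is totally disconnected, the pointwise stabiliser of every bounded set is open.

**(F7) Willis' lemma** [Wi94, Lemma 1]. Let $H$ be a totally disconnected locally compact group and $t\in H$. Every identity neighbourhood contains a compact open subgroup $V$ with $V=V_+V_-$, where $V_\pm=\bigcap_{n\ge0}t^{\pm n}Vt^{\mp n}$.

## 3. Two limit lemmas

The first lemma is a variant of [CM15, Proposition 5.6].

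**Lemma 3.1.** *Let $c$ be a line, let $\tau_n\to+\infty$, and let $g_n$ be isometries such that the lines $s\mapsto g_nc(\tau_n+s)$ converge to a line $c'$. Suppose that $g_n\eta\to\eta'$ in $\partial X$, and put $\theta=\angle(\eta,c(+\infty))$. Then*
$$\angle(\eta',c'(+\infty))=\theta,\qquad \angle(\eta',c'(-\infty))=\pi-\theta .$$

*Proof.* The function $b_\eta\circ c$ is convex, and its slope tends to $-\cos\theta$ at $+\infty$ by (1). So for all $s\in\mathbb R$,
$$b_{\eta'}(c'(s))-b_{\eta'}(c'(0))=\lim_n\big[b_\eta(c(\tau_n+s))-b_\eta(c(\tau_n))\big]=-s\cos\theta .$$
Apply (1) to the two ends of $c'$. ∎

For discrete groups, the next lemma is contained in [Ri20], where the $\pi$-convergence of Papasoglu and Swenson is used. We give a direct argument.

**Lemma 3.2.** *Let $(X,G)$ be a minimal pair with $X$ irreducible and $G$ fixing no point at infinity. Let $\Omega\subseteq\partial X$ be non-empty, closed and invariant. Then every $z\in\partial X$ is at angle $<\pi/2$ from some point of $\Omega$.*

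*Proof.* Choose $g_n\in G$ with $g_nx\to z$ and $g_n^{-1}x\to w\in\partial X$. Put $d_n=d(x,g_nx)$. By (F4) there is $\eta\in\Omega$ with $\angle(w,\eta)>\pi/2$. By (1) there are $\kappa>0$ and a point $p$ on the ray $[x,w)$ with $b_\eta(p)>\kappa\, d(x,p)$.

The segments $[x,g_n^{-1}x]$ converge to this ray, so convexity gives $b_\eta(g_n^{-1}x)\ge\kappa d_n$ for large $n$. Equivalently, $b_{g_n\eta}(g_nx)\le-\kappa d_n$. By convexity again,
$$b_{g_n\eta}(q)\le-\kappa\, d(x,q)\qquad\text{for all }q\in[x,g_nx].$$
Let $\eta'\in\Omega$ be an accumulation point of $(g_n\eta)$. Then $b_{\eta'}(q)\le-\kappa\, d(x,q)$ on $[x,z)$, so $\cos\angle(\eta',z)\ge\kappa$ by (1). ∎

## 4. Descent

Let $(X,G)$ be a minimal pair, and let $E$ be the centraliser of $G$ in $\mathrm{Isom}(X)$. The displacement function of an element of $E$ is convex and $G$-invariant, hence constant by minimality. So $E$ consists of Clifford translations.

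By [BH, II.6.15], the Clifford translations are the translations of the Euclidean de Rham factor. Thus $E$ is the space of vectors of that factor fixed by the linear parts of all elements of $G$. We obtain a splitting
$$X=E\times Y$$
in which $G$ acts componentwise, by translations on $E$. In particular $G$ fixes the round sphere $\partial E\subseteq\partial X$ pointwise.

Suppose that $\xi\in C(G)\setminus\partial E$. Take $\xi'$, $L$, $U$ as in (F2), and put $P=P(\xi,\xi')=\mathbb R\times S$. Let $X'\subseteq P$ be a minimal non-empty closed convex $L$-invariant subset, and let $G'$ be the image of $L$ in $\mathrm{Isom}(X')$.

Then $(X',G')$ is a minimal pair with $\partial X'=\partial P$. We call it the *descent of $(X,G)$ at $\xi$*, and write $X'=E'\times Y'$ for its splitting. The map $L\to G'$ has compact kernel, and $G'$ is totally disconnected if $G$ is.

**Lemma 4.1.**

1. *$\partial E'$ contains $\partial E\cup\{\xi,\xi'\}$. Hence $\dim E'>\dim E$, and every sequence of successive descents is finite.*
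2. *If $G'$ has a closed cocompact amenable subgroup, so does $G$.*
3. *There are $g_n\in L$ acting on $P$ as $(\tau_n,h_n)$ with $\tau_n\to+\infty$ and $h_n\to1$.*

*Proof.* 1. Since $\partial X'=\partial P$, the set $X'$ contains every ray of $P$ that starts in $X'$. So it is invariant under the Clifford translations of $P$. The elements of $E$ and the translations of the factor $\mathbb R$ induce Clifford translations of $P$ that commute with $L$. Their restrictions to $X'$ therefore lie in $E'$. This gives the inclusion, and $\dim E'>\dim E$ because $\xi\notin\partial E$. Finiteness follows since the flats of $X$ have bounded dimension.

2. The preimage $A\le L$ of such a subgroup is amenable, and $L=KA$ with $K$ compact. Then $G_\xi=KAU$, so the group $\overline{AU}$ is cocompact. It is amenable, because $U$ is amenable and $A$ has dense image in $\overline{AU}/U$.

3. Fix $y\in S$. Choose $a_n\in L$, acting as $(\sigma_n,k_n)$, that moves $(0,y)$ to within bounded distance of $(n,y)$. Then $\sigma_n\to\infty$ and $(k_n)$ is relatively compact. Pass to a subsequence such that $k_n$ converges and $\sigma_{n+1}-\sigma_n\to\infty$. Take $g_n=a_n^{-1}a_{n+1}$. ∎

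## 5. Descent for totally disconnected groups

**Lemma 5.1.** *Let $(X,G)$ be a minimal pair with $G$ totally disconnected, and write $X=E\times Y$ as above. There are $y\in Y$ and $t_1,\dots,t_k\in G$ that preserve $E\times\{y\}$ and whose translation vectors form a basis of $E$.*

*Proof.* View $\mathrm{Isom}(Y)$ as a subgroup of $\mathrm{Isom}(X)$. Let $H$ be the closure of the projection of $G$ to $\mathrm{Isom}(Y)$. The group $N=G\cap\mathrm{Isom}(Y)$ is closed and totally disconnected. As $E$ is abelian, the commutator of two elements of $G$ equals the commutator of their projections, and it lies in $N$. By continuity, $N$ contains all commutators of elements of $H$.

For $h\in H$, the set $\{[h,h']:h'\in H^\circ\}$ is a connected subset of $N$ containing $1$, so it is trivial. Thus $H^\circ$ centralises $G$, that is, $H^\circ\le E$. Since $H^\circ\le\mathrm{Isom}(Y)$, we get $H^\circ=1$.

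By van Dantzig's theorem, $H$ has a compact open subgroup $K$. It fixes some $y\in Y$. Now $G$ is cocompact in $E\times H$, and $E\times K$ is open in $E\times H$. So $G\cap(E\times K)$ is cocompact in $E\times K$, and its projection to $E$ spans $E$. ∎

For a hyperbolic isometry $t$, let $t^+$ and $t^-$ be the attracting and repelling ends of its axes.

**Lemma 5.2.** *Let $H\le\mathrm{Isom}(X)$ be closed and totally disconnected, let $t\in H$ be hyperbolic, and let $V=V_+V_-$ be as in (F7). Suppose that $\alpha,\beta\in\partial P(t^+,t^-)$ and $\beta\in V\alpha$. Then $\beta=m\alpha$ for some $m\in V$ fixing $t^+$ and $t^-$.*

*Proof.* If $v\in V_+$, then $t^{-n}vt^n\in V$ for all $n\ge0$, so $d(vt^nx,t^nx)$ is bounded. Hence $V_+$ fixes $t^+$. Likewise $V_-$ fixes $t^-$.

Write $\beta=v_+v_-\alpha$ with $v_\pm\in V_\pm$, and put $\zeta=v_-\alpha=v_+^{-1}\beta$. By the triangle inequality and (2),
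$$\pi\le\angle(t^+,\zeta)+\angle(\zeta,t^-)=\angle(t^+,\beta)+\angle(\alpha,t^-)=\pi+\angle(t^+,\beta)-\angle(t^+,\alpha).$$
So $\angle(t^+,\alpha)\le\angle(t^+,\beta)$. Since $V$ is a group, we also have $\alpha\in V\beta$, which gives the reverse inequality. Thus equality holds in the display, and $\zeta\in\partial P(t^+,t^-)$ by (2).

On $P(t^+,t^-)$ the element $t$ acts as $(\tau,h)$, where $h$ fixes the point corresponding to an axis. So $h$ lies in a compact group, and $h^{n_i}\to1$ for some sequence $n_i\to\infty$. After extraction,
$$t^{-n_i}v_+t^{n_i}\to m_+,\qquad t^{n_i}v_-t^{-n_i}\to m_- .$$
For every $j\in\mathbb Z$, the element $t^{-j}m_\pm t^j$ is a limit of elements of $V$. Hence $m_\pm\in V_+\cap V_-$.

We have $(t^{-n_i}v_+t^{n_i})(t^{-n_i}\zeta)=t^{-n_i}\beta$. Passing to the limit with (3) gives $m_+\zeta=\beta$. In the same way $m_-\alpha=\zeta$. Take $m=m_+m_-$. ∎

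**Proposition 5.3.** *Let $(X,G)$ be a minimal pair with $G$ totally disconnected, and let $(X',G')$ be its descent at $\xi$. Then $C(G)\cap\partial X'\subseteq C(G')$.*

*Proof.* Apply Lemma 5.1 to $(X',G')$, and lift the resulting elements to $t_1,\dots,t_k\in L$. These are hyperbolic. The ends $t_j^\pm\in\partial E'$ are the directions of $\pm v_j$, for a basis $v_1,\dots,v_k$ of $E'$. Since $X'$ is a union of lines parallel to $v_j$, we have $\partial X'\subseteq\partial P(t_j^+,t_j^-)$.

Let $H_j$ be the subgroup of $G$ fixing $t_1^\pm,\dots,t_j^\pm$, with $H_0=G$. As $L$ fixes $\partial E'$ pointwise, $L\le H_j$ for all $j$. Conversely, $\partial E'$ is covered by the spherical simplices with vertices $t_1^{\epsilon_1},\dots,t_k^{\epsilon_k}$, where $\epsilon_i=\pm$. Tits geodesics of length $<\pi$ are unique, so $H_k$ fixes these simplices pointwise. In particular it fixes $\xi$ and $\xi'$. Thus $H_k=L$.

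We claim that each $H_j$ has an identity neighbourhood $V_j$ such that
$$\alpha,\beta\in\partial X',\quad\beta\in V_j\alpha\quad\Longrightarrow\quad\beta\in L\alpha .$$
For $j=k$, take $V_k=L$. Given $V_j$ with $j\geq 1$, apply (F7) to $t_j\in H_{j-1}$. This gives a compact open subgroup $V_{j-1}\le H_{j-1}$, which we take so small that $V_{j-1}\cap H_j\subseteq V_j$. If $\alpha,\beta\in\partial X'$ and $\beta\in V_{j-1}\alpha$, then Lemma 5.2 gives $\beta\in(V_{j-1}\cap H_j)\alpha\subseteq V_j\alpha$. The claim follows by downward induction.

Now let $\eta\in C(G)\cap\partial X'$. By (F1), $G\eta$ is compact, and $V_0\alpha$ is a neighbourhood of $\alpha$ in $G\eta$ for every $\alpha\in G\eta$. By the claim, every $L$-orbit in the compact set $G\eta\cap\partial X'$ is relatively open. Hence every such orbit is also closed. So $G'\eta=L\eta$ is closed, and $\eta\in C(G')$ by (F1). ∎

**Theorem 5.4.** *Let $(X,G)$ be a pair with $G$ totally disconnected. Assume:*

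> *(D) every point of $\partial X$ is at angle $<\pi/2$ from some point of $C(G)$.*

*Then $G$ has a closed cocompact amenable subgroup.*

*Proof.* We may assume that the pair is minimal, and write $X=E\times Y$. If $Y$ is bounded, then $G$ is a closed subgroup of the amenable group $E\times\mathrm{Isom}(Y)$, and we are done.

Otherwise apply (D) to a point of $\partial Y$. That point is at angle $\pi/2$ from every point of $\partial E$, so we obtain $\xi\in C(G)\setminus\partial E$. Let $(X',G')$ be the descent at $\xi$. We show that it again satisfies (D).

Let $z\in\partial X'=\partial P$, and choose $\eta\in C(G)$ with $\angle(z,\eta)<\pi/2$. Take $g_n$ as in Lemma 4.1(3). After extraction, $g_n^{-1}\eta\to\eta'$. The orbit $G\eta$ is closed, so $\eta'\in C(G)$.

For a line $c$ from $\xi'$ to $\xi$ we have $g_n^{-1}c(\tau_n+s)\to c(s)$. By Lemma 3.1 and (2), $\eta'\in\partial P$. Proposition 5.3 now gives $\eta'\in C(G')$. Finally $g_n^{-1}z\to z$ by (3), so lower semicontinuity yields
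$$\angle(z,\eta')\le\angle(z,\eta)<\pi/2 .$$

We may therefore repeat the descent. By Lemma 4.1(1), after finitely many steps we reach a pair whose factor $Y$ is bounded, and whose group is thus amenable. Lemma 4.1(2) concludes the proof. ∎

## 6. Proofs of Theorems 1 and 2 and of Corollary 5

*Proof of Theorem 1.* The last two sentences follow from (b) and Theorem CM. For the equivalences we may assume that the pair is minimal. Then $X$ is irreducible, since it has no non-trivial bounded factor and $\partial X$ is not a join. If $X=\mathbb R$, all five conditions hold. Otherwise, by (F3), $G$ is totally disconnected or an almost connected simple Lie group.

(a)⇒(b). In the Lie case, (b) follows from the Iwasawa decomposition. In the totally disconnected case, apply Lemma 3.2 to the closed orbit $G\xi\subseteq C(G)$. This gives (D), and Theorem 5.4 gives (b).

(b)⇒(c). The totally disconnected case is (F5). In the Lie case, $\mathrm{Isom}(X)$ is also an almost connected simple Lie group, by (F3). The subgroup $G^\circ$ is unimodular and cocompact, so it has finite covolume. By Borel density it equals $\mathrm{Isom}(X)^\circ$. So $G$ has finite index in $\mathrm{Isom}(X)$, and (c) follows from Theorem CM.

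(c)⇒(d). This follows from (F1).

(d)⇒(a). Take a minimal non-empty closed invariant subset $\Omega$ of the given set. Since $G$ is $\sigma$-compact, Baire's theorem shows that some orbit has non-empty interior in $\Omega$. That orbit is then open in $\Omega$, so it equals $\Omega$ by minimality. Apply (F1).

(b)⇒(e). This is clear, since $X$ is unbounded.

(e)⇒(a). The cocompact subgroup in (e) acts minimally and has a non-trivial closed amenable normal subgroup. By (F3) it fixes a point at infinity. ∎

*Proof of Theorem 2.* Write $X=\mathbb R^n\times X_1\times\dots\times X_m$ as in (F3). The group
$$G^*=\mathrm{Isom}(\mathbb R^n)\times\prod_i\mathrm{Isom}(X_i)$$
has finite index in $\mathrm{Isom}(X)$. So each $\mathrm{Isom}(X_i)$ is cocompact. By (F3), $\partial X_i$ is non-empty and is not a join.

Moreover, $\mathrm{Isom}(X_i)$ fixes no point of $\partial X_i$. Otherwise each factor isometric to $X_i$ would have a corresponding fixed point, and the barycentre of these mutually orthogonal points would be fixed by $\mathrm{Isom}(X)$. So Theorem 1 applies to each $(X_i,\mathrm{Isom}(X_i))$.

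Let $M$ be the product of $\mathbb R^n$ and of those $X_i$ that satisfy (a)–(e). Let $W$ be the product of the other factors. This splitting is invariant.

The stabiliser in $G^*$ of a point $\xi\in\partial X$ is a product over the factors. It contributes the stabiliser of the component of $\xi$ in each factor where $\xi$ has a non-zero component, and the full isometry group in the other factors. So assertion 1 follows from (a)⇔(c).

By (b), $\mathrm{Isom}(M)$ has a closed cocompact amenable subgroup. It fixes no point at infinity. This gives assertion 2, by Theorem CM, and one direction of assertion 3. Conversely, let $A\le\mathrm{Isom}(X)$ be closed, cocompact and amenable. The closure of the projection of $A\cap G^*$ to each $\mathrm{Isom}(X_i)$ is cocompact and amenable. So $W$ is a point. ∎

*Proof of Corollary 5.* First, $\partial X$ is not a join. Otherwise $X$ would be a metric product, by (F3) and (F6), and apartments and their intersections would be products too. By thickness, every half-apartment is an intersection of two apartments. So the normal of every wall would be tangent to one factor, contradicting irreducibility.

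The vertices of $\partial X$ of a given type form a closed set, and $\mathrm{Aut}(X)$ permutes the finitely many types. So the second assertion follows from Theorem 1(d).

For the first assertion it remains to exclude a fixed point $\zeta\in\partial X$. Such a point makes the same angle with all vertices of the given type. In an apartment containing $\zeta$, these vertices form an orbit of the irreducible Weyl group. As unit vectors, they sum to zero and span the ambient vector space. So $\zeta$ is orthogonal to a spanning set, which is absurd. ∎

## 7. Horospheres: proof of Theorem 3

By (F6), $G$ acts minimally. If $X=\mathbb R$ or $G$ is an almost connected simple Lie group, then (b) holds. So assume that $G$ is totally disconnected. By Theorem 1 it suffices to show that $C(G)\neq\emptyset$.

A *line to $\zeta$* is a unit speed line $c$ with $c(+\infty)=\zeta$. By geodesic completeness, every point of $X$ lies on a line to any given $\zeta$. Put
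$$N_\zeta=\{g\in G_\zeta: b_\zeta\circ g=b_\zeta\}.$$
The set $\{(g,\zeta):g\in N_\zeta\}$ is closed in $G\times\partial X$.

If some element of $G_\xi$ shifts $b_\xi$ by a non-zero constant, then the images of the given horosphere under its powers form a cobounded set. In that case $\xi\in C(G)$. So assume that $G_\xi=N_\xi$.

**Step 1: a closed invariant set.** By hypothesis there is $R$ such that, for all $p,q$ on the given horosphere, some $n\in N_\xi$ satisfies $d(np,q)\le R$. The same holds on every deeper horosphere. Indeed, follow lines to $\xi$ backwards to the given horosphere, and use that the distance between asymptotic rays is non-increasing.

Let $Z$ be the $G$-invariant set of those $\zeta\in\partial X$ for which
$$b_\zeta(p)=b_\zeta(q)\quad\Longrightarrow\quad d(np,q)\le R\ \text{ for some }n\in N_\zeta .$$

The set $Z$ is closed. To see this, let $\zeta_k\to\zeta$ with $\zeta_k\in Z$, and let $b_\zeta(p)=b_\zeta(q)$. Sliding $q$ along a line to $\zeta_k$ gives points $q_k\to q$ with $b_{\zeta_k}(q_k)=b_{\zeta_k}(p)$. The corresponding elements $n_k\in N_{\zeta_k}$ accumulate at an element $n\in N_\zeta$ with $d(np,q)\le R$.

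The set $Z$ is non-empty. Let $\rho$ be a ray to $\xi$, and choose $g_k\in G$ with $g_k\rho(k)$ bounded. The same argument shows that every accumulation point of $(g_k\xi)$ lies in $Z$.

Fix a minimal non-empty closed invariant set $\Omega\subseteq Z$.

**Step 2: moving lines.** *Let $c,c'$ be lines to $\zeta\in Z$ with $b_\zeta(c(0))=b_\zeta(c'(0))$. Then some $n\in N_\zeta$ satisfies $d(nc(s),c'(s))\le R$ for all $s$.*

Choose $n_k\in N_\zeta$ satisfying this inequality at $s=-k$. It then holds for all $s\ge-k$, and any accumulation point of $(n_k)$ works.

In particular $N_\zeta$ is transitive on the points opposite to $\zeta$. If both lines pass within distance $D$ of $x$, then $d(x,nx)\le4D+R$.

**Step 3: a generic point.** Let $B$ be the closed ball of radius $r=2R+2$ about $x$. By (F6), the set
$$\mathcal F=\{g|_B: g\in G,\ d(x,gx)\le2r\}$$
is finite. Let $\mathcal F(\zeta)\subseteq\mathcal F$ consist of the restrictions that come from elements of $N_\zeta$. For each $\varphi\in\mathcal F$, the set $\{\zeta:\varphi\in\mathcal F(\zeta)\}$ is closed. So for any $\eta$ we have $\mathcal F(\zeta)\subseteq\mathcal F(\eta)$ for all $\zeta$ near $\eta$.

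Choose $\eta\in\Omega$ with $\mathcal F(\eta)$ of least cardinality. Then $\mathcal F(\zeta)=\mathcal F(\eta)$ on an open neighbourhood $O$ of $\eta$ in $\Omega$. Consequently,
$$b_\zeta(np)=b_\zeta(p)\qquad\text{whenever }\zeta\in O,\ n\in N_\eta\text{ and }p,np\in B. \tag{4}$$

Shrink $O$ so that $|b_\zeta-b_\eta|<1/2$ on $B$ for all $\zeta\in O$. Choose $\varepsilon\in(0,\pi/2)$ such that $O$ contains all points of $\Omega$ at angle $<\varepsilon$ from $\eta$. Fix a line $c$ to $\eta$ with $c(0)=x$, and put $\eta'=c(-\infty)$.

**Step 4: distinct points of $\Omega$ are at angle at least $\varepsilon$.** Suppose that two points of $\Omega$ are at angle $\theta\in(0,\varepsilon)$. Let $\Omega_\theta$ be the set of $\alpha\in\Omega$ for which there are a point $\alpha'$ opposite to $\alpha$ and a point $\beta\in\Omega$ with
$$\angle(\alpha,\beta)=\theta,\qquad\angle(\beta,\alpha')=\pi-\theta .$$
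This set is invariant. It is non-empty, by cocompactness of $G$ and Lemma 3.1 applied along a line to one of the two given points.

It is also closed. By Step 2, we can always take $\alpha'$ to be the other end of a line to $\alpha$ through $x$. Such lines subconverge, and the two equalities pass to the limit by lower semicontinuity and the triangle inequality. By minimality, $\Omega_\theta=\Omega$.

By Step 2 and (2), there is therefore $\zeta\in\Omega\cap\partial P(\eta,\eta')$ with $\angle(\eta,\zeta)=\theta$. In particular $\zeta\in O$. Write $P(\eta,\eta')=\mathbb R\times S$ and $x=(0,y)$. On this product,
$$b_\zeta(s,u)=-s\cos\theta+b_z(u)\sin\theta,$$
where $z\in\partial S$ and $b_z(y)=0$.

Let $y'\in[y,z)$ be at distance $R+1$ from $y$. Apply Step 2 to $c$ and the line $\mathbb R\times\{y'\}$. This gives $n\in N_\eta$ with $nx=(0,y'')$ and $d(y',y'')\le R$. Then $nx\in B$ and
$$b_\zeta(nx)\le-\sin\theta<0=b_\zeta(x),$$
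contradicting (4).

**Step 5: common opposites.** *For each $\zeta\in O$ there are lines to $\eta$ and to $\zeta$ that have the same initial end and pass within distance $R$ of $x$.*

Let $p$ minimise $b_\zeta$ on the compact set $\{b_\eta=0\}\cap\overline B(x,R)$. Let $q\in[p,\zeta)$ be at distance $1$ from $p$. On a line to $\eta$ through $q$, let $p'$ be the point with $b_\eta(p')=0$. Then $d(q,p')=|b_\eta(q)|\le1$, so $p'\in B$.

Choose $n\in N_\eta$ with $d(np',x)\le R$. By the choice of $p$ and by (4),
$$b_\zeta(p)\le b_\zeta(np')=b_\zeta(p')\le b_\zeta(p)-1+|b_\eta(q)| .$$
So $|b_\eta(q)|=1$. Since $|b_\zeta-b_\eta|<1/2$ on $B$, this forces $b_\eta(q)=-1$.

Thus $[p,q]$ is an initial segment of both $[p,\eta)$ and $[p,\zeta)$. Extend this segment indefinitely beyond $p$. Together with the two rays we obtain two local geodesics, hence two lines as required.

**Step 6: a periodic point.** By minimality, finitely many translates of $O$ cover $\Omega$. So we can choose $g_k\in G$ such that $g_kc(k)$ is bounded and $\zeta_k=g_k\eta\in O$. Let $\omega_k$ be the common opposite of $\eta$ and $\zeta_k$ from Step 5.

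By Step 2 there are bounded sequences $n_k\in N_{\zeta_k}$ and $n_k'\in N_\eta$ with $n_kg_k\eta'=\omega_k$ and $n'_k\omega_k=\eta'$. Then $t_k=(n'_kn_kg_k)^{-1}$ fixes $\eta'$, and $d(t_kx,c(k))\le D$ with $D$ independent of $k$.

Fix $k$ with $(k-D)/(k+D)>\cos(\varepsilon/2)$, and put $t=t_k$. The function $b_{\eta'}\circ t-b_{\eta'}$ is a constant $\chi\ge k-D>0$. The translation length $\ell$ of $t$ satisfies $\chi\le\ell\le k+D$.

The isometry $t$ is hyperbolic. Indeed, by cocompactness there are a point $p$ and $G$-conjugates $u_i$ of $t$ with $d(p,u_ip)\to\ell$. The stabiliser of $p$ is open, so the points $u_ip$ take only finitely many values. Hence the translation length is attained.

By (1), $\cos\angle(\eta',t^-)=\chi/\ell$. So $\angle(\eta',t^-)<\varepsilon/2$, and hence $\angle(\eta,t^-)>\pi-\varepsilon/2$. Let $\alpha\in\Omega$ be an accumulation point of $(t^j\eta)_{j\ge0}$. Lemma 3.1, applied to an axis of $t$ oriented towards $t^-$, gives
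$$\angle(\alpha,t^+)=\pi-\angle(\eta,t^-)<\varepsilon/2 .$$

It follows that $\angle(\alpha,t\alpha)<\varepsilon$, so $t\alpha=\alpha$ by Step 4. By (1), $t$ shifts $b_\alpha$ by a non-zero constant. Since $\alpha\in Z$, the group $\langle t\rangle N_\alpha\le G_\alpha$ is cocompact. Thus $\alpha\in C(G)$. ∎

## 8. Proof of Theorem 4

We may assume that the pair is minimal, with $X=E\times Y$.

Suppose first that $G$ fixes a point $\xi\notin\partial E$. We claim that the descent at $\xi$ again has locally closed orbits. It suffices to show that $G\alpha\cap\partial P=L\alpha$ for every $\alpha\in\partial P$. Since $G=UL$, this reduces to showing that $u\beta=\beta$ whenever $u\in U$ and $\beta,u\beta\in\partial P$.

Take $g_n$ as in Lemma 4.1(3). For $p\in P$, the distance from $g_np$ to the point at time $\tau_n$ on $[p,\xi)$ tends to $0$. So $d(ug_np,g_np)\to0$, and $g_n^{-1}ug_n$ subconverges to an isometry fixing $P$ pointwise. Passing to the limit in
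$$(g_n^{-1}ug_n)(g_n^{-1}\beta)=g_n^{-1}(u\beta)$$
and using (3), we get $\beta=u\beta$. This proves the claim.

By Lemma 4.1, we may therefore assume that all $G$-fixed points lie in $\partial E$. The isometry $(-\mathrm{id}_E,\mathrm{id}_Y)$ moves every point of $\partial E$. So $\mathrm{Isom}(X)$ has no fixed point at infinity, and Theorem 2 gives $X=M\times W$.

Every non-empty closed $G$-invariant subset of $\partial X$ contains a closed $G$-orbit. Indeed, an orbit in a minimal subset is dense and locally closed, hence open in that subset, hence equal to it. By (F1) and Theorem 2(1), $\partial W$ is therefore empty. So $\partial X$ is a spherical building, and all its points have cocompact stabiliser in $\mathrm{Isom}(X)$.

If $\partial X$ is empty, then $G$ is compact and we are done. Otherwise let $\xi$ be interior to a chamber, and let $\xi'$ be opposite to it. Then $\partial P(\xi,\xi')$ is the unique apartment containing both points. By (F2), $\mathrm{Isom}(X)_\xi$ is amenable. The closed set $\mathrm{Isom}(X)\xi$ contains a closed $G$-orbit $G\xi_1$. The group $G_{\xi_1}$ is closed, cocompact and amenable. ∎

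## References

* [AB98] S. Adams, W. Ballmann, *Amenable isometry groups of Hadamard spaces*, Math. Ann. 312 (1998), 183–195.
* [BH] M. Bridson, A. Haefliger, *Metric spaces of non-positive curvature*, Springer, 1999.
* [CM09] P.-E. Caprace, N. Monod, *Isometry groups of non-positively curved spaces: structure theory*, J. Topol. 2 (2009), 661–700.
* [CM13] P.-E. Caprace, N. Monod, *Fixed points and amenability in non-positive curvature*, Math. Ann. 356 (2013), 1303–1337.
* [CM15] P.-E. Caprace, N. Monod, *An indiscrete Bieberbach theorem: from amenable CAT(0) groups to Tits buildings*, J. Éc. polytech. Math. 2 (2015); arXiv:1502.04583. We follow the arXiv numbering and write A–E for the five results of its introduction.
* [Kl99] B. Kleiner, *The local structure of length spaces with curvature bounded above*, Math. Z. 231 (1999), 409–456.
* [Mo20] N. Monod, *Gelfand pairs admit an Iwasawa decomposition*, Math. Ann. 378 (2020).
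* [Ra17] N. Radu, *A homogeneous $\tilde A_2$-building with a non-discrete automorphism group is Bruhat–Tits*, arXiv:1703.10495.
* [Ri20] R. Ricks, *Boundary conditions detecting product splittings of CAT(0) spaces*, Groups Geom. Dyn. 14 (2020); arXiv:1804.06374.
* [St22] S. Stadler, *CAT(0) spaces of higher rank II*, arXiv:2212.07092.
* [Wi94] G. Willis, *The structure of totally disconnected, locally compact groups*, Math. Ann. 300 (1994), 341–363.
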